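# The Decidability Frontier for Asynchronous Extensions of HyperLTL

Claude

*Autonomous unpublished manuscript*

## Abstract

Model checking is undecidable for the asynchronous hyper logics A-HyperLTL, HyperLTL$_S$, HyperLTL$_C$ and H$_\mu$. We ask whether some milder form of asynchrony can be added to HyperLTL without losing decidability, and we answer the question for every Borel relation $R$ on traces. Model checking HyperLTL extended with $R$ is decidable if and only if $R$ is $\omega$-regular, that is, recognized by a Büchi automaton that reads the traces in lockstep. This yields a Lindström-type maximality theorem for synchronous hyper logics. The dichotomy applies to every quantifier-free formula of HyperLTL$_S$ and HyperLTL$_C$. Under a standard large-cardinal hypothesis, it also applies to every quantifier-free formula of A-HyperLTL and H$_\mu$.

The underlying result concerns Büchi's logic S1S. Extending it with the ability to test suffixes for membership in any non-regular Borel language makes it undecidable. This was previously known for languages with a neutral letter.

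## 1 Introduction

**Hyperproperties.** A hyperproperty [CS10] constrains the set of all executions of a system, rather than each execution separately. Noninterference and observational determinism are standard examples. The logic HyperLTL [CFK+14] specifies hyperproperties by a prefix of trace quantifiers, followed by an LTL formula that reads the quantified traces in lockstep. Its model-checking problem is decidable because the quantifier-free part defines an $\omega$-regular set of tuples of traces.

**Asynchronous hyper logics.** Lockstep comparison is inadequate when executions advance at different speeds. This has motivated the fixpoint calculus H$_\mu$ [GMO21], Asynchronous HyperLTL (A-HyperLTL) [BCB+21], and Stuttering and Context HyperLTL (HyperLTL$_S$ and HyperLTL$_C$) [BPS21]. Model checking is undecidable for all four. For the last three it is equivalent to truth in second-order arithmetic [RZ25, RZ26].

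Bozzelli, Peron and Sánchez [BPS22] compare these logics, show that each defines non-regular properties, and locate a decidability boundary inside HyperLTL$_C$. A boundary for visibly pushdown specifications is found in [KWZ26]. Decidable fragments with non-regular specifications are known [BCB+21, BPS21, BBST24], but they restrict how formulas may be combined or quantified.

Each of these undecidability proofs exploits the features of one formalism. They leave open whether a better chosen asynchronous construct could be added to HyperLTL and used freely.

**Extensions of S1S.** The same question has a long history for S1S, the monadic second-order logic of $(\mathbb N,<)$ [Büc62]. Some non-regular predicates, such as the set of factorials, preserve decidability [ER66]. The unbounding quantifier does not [BPT16].

The closest result to ours is due to Bojańczyk, Kelmendi, Stefański and Zetzsche [BKSZ20], who build on a theorem for finite words [ZKL17]. They show that S1S becomes undecidable when extended with any non-regular language that has a *neutral letter*, a letter that can be freely inserted and deleted. A neutral letter allows the logic to apply the language to any infinite subsequence of positions. A temporal logic only applies its formulas to suffixes, and specifications that are sensitive to time need not have a neutral letter.

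**Our contribution.** We prove that suffixes are enough. For every non-regular Borel language $L$, S1S extended with the test "this suffix belongs to $L$" is undecidable (Theorem 3.1). Consequently, a Borel relation on traces can be added to HyperLTL with decidable model checking exactly when it is regular (Theorem 3.2). Among the hyper logics with Borel specifications and minimal closure properties, there is therefore a most expressive decidable one, and it is synchronous (Corollary 3.3).

These results are unconditional. For specifications that are not Borel, which A-HyperLTL and H$_\mu$ allow, we obtain the same dichotomy under a set-theoretic hypothesis (Theorem 3.4). As a by-product, asymptotic monadic second-order logic [BCC14] is undecidable (Remark 4.5).

Without a neutral letter, a finite word cannot in general be moved to another position to be compared with a second word. The congruence game of [BKSZ20] is thus unavailable, and we use Baire category and Ramsey theory instead. Section 4 identifies three configurations that force undecidability. Section 5 shows that, in their absence, the tails of every definable Borel language are covered by finitely many finite graphs, in each of which the language is generic. Section 6 iterates this fact to obtain regularity.

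## 2 Preliminaries

Alphabets are finite. For a word $w$, we write $w^i$ for its suffix from position $i$, and $w[i,j)$ for its factor on the positions $i,\dots,j-1$. The term *regular* is used for languages of both finite and infinite words. The *residuals* of $L\subseteq\Sigma^\omega$ are the languages $u^{-1}L=\{\alpha: u\alpha\in L\}$ with $u\in\Sigma^*$. Infinite words $\alpha,\beta$ are *tail equivalent* if $\alpha^i=\beta^j$ for some $i,j$. *Almost all* means all but finitely many.

**Hyper specifications.** Fix a finite non-empty set $\mathsf{AP}$. A *trace* is an infinite word over $2^{\mathsf{AP}}$. A *Kripke structure* is a finite directed graph with initial states, whose states are labelled by subsets of $\mathsf{AP}$. Its traces are the labels of the infinite paths from initial states.

We use the framework of [BPS22]. A *multi-trace specification* denotes a set $R$ of $n$-tuples of traces. A *hyper sentence* over a class $\mathcal C$ of specifications has the form $Q_1x_1\dots Q_nx_n.\,R(x_1,\dots,x_n)$, where $R\in\mathcal C$ and $Q_i\in\{\exists,\forall\}$. *Model checking* asks whether a given sentence holds when its quantifiers range over the traces of a given Kripke structure. We read an $n$-tuple of traces as one word over $(2^{\mathsf{AP}})^n$, so a specification is a language of infinite words.

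For a specification $R$, the logic $\mathrm{HyperLTL}[R]$ consists of the hyper sentences over the formulas
$$\psi::=p[x]\mid R(x_1,\dots,x_n)\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi .$$
At position $i$, the atom $p[x]$ holds if $p$ holds at position $i$ of the trace $x$. The atom $R(x_1,\dots,x_n)$ holds if the suffixes of these traces from $i$ form a tuple in $R$. The other operators, and the derived operators $\mathsf F$ and $\mathsf G$, are as in LTL.

**The logic $\mathrm{S1S}[L]$.** In S1S, variables for words over a finite alphabet abbreviate tuples of set variables. For $L\subseteq\Sigma^\omega$, the logic $\mathrm{S1S}[L]$ adds the atoms $\alpha^x\in L$, where $\alpha$ is a word variable and $x$ a position variable. We call $L$ *tame* if the set of true $\mathrm{S1S}[L]$ sentences is decidable.

*Definable* means definable in $\mathrm{S1S}[L]$, without parameters unless they are mentioned. Each residual of $L$ is definable, since S1S can shift a word by a constant. Relativizing all quantifiers to $[x,\infty)$ gives the following fact, which we use throughout.

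> If $K$ is definable, then so is the relation $\alpha^x\in K$ between $\alpha$ and $x$.

**Pieces and patterns.** A *piece* over an alphabet $\Gamma$ is a pair $(x,u)\in\mathbb N\times\Gamma^+$. It has *start* $x$, *content* $u$ and *domain* $[x,x+|u|)$. A word $\alpha$ *matches* it if $\alpha[x,x+|u|)=u$.

A *pattern* is an infinite set of pieces with pairwise disjoint domains, and a *subpattern* is an infinite subset of a pattern. We write $\alpha\langle\sigma\rangle$ for the word obtained by overwriting $\alpha$ with the pieces of a pattern $\sigma$. A pattern is encoded by a word and two sets of endpoints, so S1S can quantify over patterns.

A set of pieces is *bounded* if its starts are bounded. Given countably many unbounded sets, we can choose a pattern inside each so that the chosen patterns are pairwise disjoint and their union is a pattern. To do so, visit each set infinitely often, always taking a piece to the right of all previous ones. We call this *thinning*.

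**Baire category.** We use standard facts from [Kec95]. In a closed set of infinite words, a *cylinder* is a non-empty set consisting of all members with a given prefix. A set is *comeager* if it contains the intersection of a decreasing sequence of dense open sets, and *meager* if its complement is comeager. Borel sets have the *Baire property*: each differs by a meager set from the union of the cylinders in which it is comeager.

**Two known theorems.** The first is Trakhtenbrot's theorem in its inseparability form (see [BGG97]).

**Theorem 2.1.** *For first-order sentences with one binary relation symbol and no equality, no decidable set contains all finitely satisfiable sentences and no unsatisfiable sentence.*

A *block sequence* is a sequence $B_0,B_1,\dots$ of finite non-empty subsets of $\mathbb N$ with $\max B_n<\min B_{n+1}$.

**Theorem 2.2** (Milliken [Mil75]; see [Tod10, Corollary 5.23]). *Let $\mathcal X$ be an analytic set of block sequences. There is a block sequence $b_0,b_1,\dots$ such that the block sequences whose terms are finite unions of the $b_i$ lie either all in $\mathcal X$ or all outside $\mathcal X$.*

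## 3 Results for Extensions of HyperLTL

Our main technical result is proved in Sections 4–6.

**Theorem 3.1.** *A Borel language $L\subseteq\Sigma^\omega$ is tame if and only if it is regular.*

If $L$ has a neutral letter, a suffix can be tested by overwriting the preceding positions with that letter. For Borel languages, Theorem 3.1 therefore contains the undecidability theorem of [BKSZ20].

**Theorem 3.2.** *Let $R$ be a Borel multi-trace specification. Model checking $\mathrm{HyperLTL}[R]$ is decidable if and only if $R$ is regular.*

*If $R$ is not regular, undecidability holds for a fixed Kripke structure, and for sentences whose quantifier-free part is a Boolean combination of HyperLTL formulas and formulas $\mathsf F(p[x]\wedge R(x_1,\dots,x_n))$.*

*Proof.* If $R$ is regular, a model-checking instance translates effectively into an S1S sentence, and Büchi's theorem applies.

Otherwise $R$ is not tame, by Theorem 3.1. Take a Kripke structure that generates all traces, and fix $p\in\mathsf{AP}$. We translate $\mathrm{S1S}[R]$ sentences as follows. A trace represents the set of positions where $p$ holds, and positions are represented by singletons. Quantifier-free HyperLTL expresses being a singleton, order, membership, and the fact that traces $x_1,\dots,x_n$ spell the word $\alpha$ encoded by given sets. The atom $\alpha^x\in R$ says that some traces $x_1,\dots,x_n$ spell $\alpha$ and satisfy $\mathsf F(p[x]\wedge R(x_1,\dots,x_n))$. No quantifier occurs under a temporal operator, so the result can be put in prenex form. ∎

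The restricted form of these sentences gives a maximality theorem.

**Corollary 3.3.** *Let $\mathcal C$ be a class of Borel multi-trace specifications that contains the quantifier-free HyperLTL formulas and is effectively closed under renaming of variables, Boolean connectives and $\mathsf F$. If model checking of hyper sentences over $\mathcal C$ is decidable, then every specification in $\mathcal C$ is regular. Hence the hyper sentences over Büchi automata form the most expressive such logic.*

**HyperLTL$_S$ and HyperLTL$_C$.** The semantics of a quantifier-free formula of either logic involves only countable Boolean operations, so the formula is Borel. Consider any fragment of either logic that extends HyperLTL and has the closure properties above. If it contains even one non-regular formula, its model-checking problem is undecidable.

**A-HyperLTL and H$_\mu$.** The semantics of these logics quantifies over trajectories and over runs of automata. Their specifications are thus projective. Consider the following hypothesis.

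> **(P)** Projective games are determined, and Theorem 2.2 holds for projective sets.

It follows from the existence of a proper class of Woodin cardinals. Appendix A recalls why, and proves the next result. No other result of this paper uses (P).

**Theorem 3.4.** *Under (P), Theorems 3.1 and 3.2 and Corollary 3.3 hold with "projective" in place of "Borel". In particular, they apply to every quantifier-free formula of A-HyperLTL and H$_\mu$.*

**Tightness.** Both the operator $\mathsf F$ and quantifier alternation are needed in Theorem 3.2.

- Let $R$ say that $p$ holds exactly at the factorial positions. If $R$ may only be evaluated at position $0$, model checking is decidable by [ER66].
- Let $R$ say that the distances between consecutive occurrences of $p$ are bounded. Model checking alternation-free $\mathrm{HyperLTL}[R]$ reduces to satisfiability of weak S1S with the unbounding quantifier, which is decidable [Boj11].

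## 4 Three Sources of Undecidability

From now on, **$L\subseteq\Sigma^\omega$ is a fixed tame language**. This section excludes three configurations and does not need $L$ to be Borel.

### 4.1 Languages of finite words

**Lemma 4.1.** *Let $F\subseteq\Gamma^+$. If the property "almost all pieces of the pattern $\sigma$ have their content in $F$" is definable, then $F$ is regular.*

*Proof.* Let $\mathrm{MSO}[F]$ be monadic second-order logic over finite linear orders, with atoms saying that the factor of a word variable between two positions belongs to $F$.

*Satisfiability of $\mathrm{MSO}[F]$ is decidable.* Consider an infinite family of disjoint finite intervals, each carrying an assignment to the free variables of a formula $\psi$. By induction on $\psi$, we construct an $\mathrm{S1S}[L]$ formula saying that $\psi$ holds in almost all of these intervals.

- Atoms involving $F$ are handled by the hypothesis. Other atoms and conjunction are immediate.
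- For an existential quantifier, choose a witness in every interval.
- The formula $\neg\psi$ holds in almost all intervals iff there is no infinite subfamily in almost all of whose intervals $\psi$ holds.

A sentence is satisfiable iff it holds in almost all intervals of some family. This is decidable because $L$ is tame.

Suppose now that $F$ is not regular. We contradict the preceding conclusion in two steps.

*A sparse set of distances.* Call $u,u'\in\Gamma^*$ *$n$-distinguishable* if, for some $v$ with $|v|\le n$, exactly one of $uv,u'v$ is in $F$. For $m\ge1$, let $g(m)$ be the least $n$ such that some word of length $m$ is $n$-distinguishable from every shorter word. This number exists. Otherwise every word of length $m$ would be Myhill–Nerode equivalent to a shorter word, and $F$ would be regular.

For fixed $n$, the witnesses for the different $m$ with $g(m)\le n$ are pairwise $n$-distinguishable, so there are finitely many of them. Hence $g(m)\to\infty$. Put
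$$p_0=1,\qquad p_{j+1}=p_j+g(p_j)+1,\qquad P=\{p_0,p_1,\dots\}.$$
The gaps of $P$ tend to infinity.

For positions $x<z\le y$, the condition $g(z-x)\le y-z$ is expressible in $\mathrm{MSO}[F]$. Place the witness on $[x,z)$, the shorter word on $[x',z)$ with $x<x'\le z$, and $v$ on $[z,y')$ with $y'\le y$. The relation $y-x\in P$ is then expressible by guessing the set $\{x+p_0,\dots,x+p_j\}$ with maximum $y$.

*Interpreting finite graphs.* Sets of positions $V,X,X'$ determine a graph on $V$ as follows. There is an edge from $y$ to $y'$ if some $x\in X$, and the first element $x'$ of $X'$ after $x$, satisfy $y-x\in P$ and $y'-x'\in P$.

Every finite directed graph arises in this way. Let its vertices be $1,\dots,d$ and its edges $(j_1,j_2),\dots,(j_{2m-1},j_{2m})$. Choose $n_1>\dots>n_{2m}>d$ in $P$, each at distance more than $d$ from all other elements of $P$. For a large $z$, put
$$V=\{z+1,\dots,z+d\},\qquad x_r=z+j_r-n_r .$$
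The positions $x_r$ increase with $r$, and for $1\le j\le d$ we have $(z+j)-x_r\in P$ iff $j=j_r$. Take $X=\{x_1,x_3,\dots\}$ and $X'=\{x_2,x_4,\dots\}$.

Finite satisfiability of first-order sentences thus reduces to satisfiability of $\mathrm{MSO}[F]$, contrary to Theorem 2.1. ∎

### 4.2 Asymptotic comparisons

The other two configurations are excluded by a common argument. A *table* is a pattern divided into finite non-empty *rows* of consecutive pieces. Rows are numbered by $\mathbb N$. A *selector* chooses one piece in every row. Tables, selectors and sets of rows are all encoded by tuples of sets.

A *comparison* is a formula $s\sim_A t$ about a table, two selectors $s,t$ and a set $A$ of rows, possibly with parameters, that has the following property. For every map $c:\{1,\dots,n\}\to\{1,\dots,d\}$ with $n,d\ge1$, there is a table with $n$ pieces per row in which (C1)–(C3) hold. Here $\hat s(i)=c(j)$ when $s$ chooses the $j$-th piece of row $i$.

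- **(C1)** The truth of $s\sim_A t$ depends only on the restrictions of $\hat s$ and $\hat t$ to $A$, and it holds if these are equal.
- **(C2)** For fixed $s,t$, the sets $A$ with $s\sim_A t$ are closed under subsets and finite unions.
- **(C3)** If $s\sim_{\mathbb N}t$, then $\hat s(i)=\hat t(i)$ for some $i$.

We use a comparison to interpret Boolean-valued graphs. Boolean-valued interpretations in monadic theories go back to Gurevich and Shelah [GS84].

**Lemma 4.2.** *There is no comparison.*

*Proof.* Suppose there is one. Let $\varphi$ be a first-order sentence built from a binary relation $e$ with $\neg,\wedge,\forall$. We construct an $\mathrm{S1S}[L]$ sentence $\varphi^*$ that is false if $\varphi$ is unsatisfiable and true if $\varphi$ has a finite model. This contradicts Theorem 2.1.

*Construction.* Consider arbitrary parameter values and an arbitrary table. Let some pieces be marked as *vertex pieces* and some as *source pieces*, so that every row has a vertex piece and no row ends with a source piece. Vertex selectors and source selectors choose only pieces of the corresponding kind. For a source selector $r$, let $r^+$ choose the next piece in every row.

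A set $A$ of rows is *small* if $s\sim_A t$ for some vertex selectors $s,t$ that differ in every row of $A$. Otherwise it is *large*. The set $A$ *links* $s$ to $t$ if some source selector $r$ satisfies $r\sim_{A'}s$ and $r^+\sim_{A'}t$ for all $A'\subseteq A$. For large $A$, and variables ranging over vertex selectors, define:

- $A\Vdash e(s,t)$ if every large subset of $A$ has a large subset that links $s$ to $t$;
- $A\Vdash\neg\psi$ if no large $A'\subseteq A$ satisfies $A'\Vdash\psi$;
- $A\Vdash\psi\wedge\psi'$ if $A\Vdash\psi$ and $A\Vdash\psi'$;
- $A\Vdash\forall s.\psi(s)$ if $A\Vdash\psi(s)$ for every $s$.

All these conditions are expressible in $\mathrm{S1S}[L]$. The sentence $\varphi^*$ says that, for some parameter values and some marked table, $\mathbb N$ is large and $\mathbb N\Vdash\varphi$.

*Unsatisfiable sentences.* Order the large sets by inclusion. The regular open subsets of a partial order form a complete Boolean algebra [Jec03, Chapter 14]. Linking is inherited by subsets, so the first clause assigns a regular open set to each atom. The remaining clauses compute complements and meets in this algebra. We thus have a Boolean-valued structure, whatever the parameters and the table are. Classical logic is sound for such structures. If $\varphi$ is unsatisfiable, its value is therefore empty, and $\varphi^*$ is false.

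*Finitely satisfiable sentences.* Let $\varphi$ hold in a graph with vertices $1,\dots,d$ and edges $(j_1,j_2),\dots,(j_{2m-1},j_{2m})$. Take the table for the map $c$ that lists $1,\dots,d,j_1,\dots,j_{2m}$. In each row, mark the first $d$ pieces as vertex pieces, and the pieces corresponding to $j_1,j_3,\dots$ as source pieces.

The empty set is small. Small sets are closed under subsets by (C2). They are closed under unions, because witnesses for disjoint small sets can be combined by (C1) and (C2). The set $\mathbb N$ is large by (C3). Moreover, for arbitrary selectors,
$$s\sim_A t\quad\text{implies that}\quad\{i\in A:\hat s(i)\ne\hat t(i)\}\text{ is small}.\tag{1}$$
To see this, replace $s,t$ by the vertex selectors with the same values, and use (C1) and (C2).

For a formula $\psi(s_1,\dots,s_k)$, let $T_\psi$ be the set of rows $i$ such that the graph satisfies $\psi(\hat s_1(i),\dots,\hat s_k(i))$. We claim that, for large $A$,
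$$A\Vdash\psi\quad\text{iff}\quad A\setminus T_\psi\text{ is small}.$$
Let $\psi=e(s,t)$. Every large subset of $T_\psi$ links $s$ to $t$, by (C1). Every set that links $s$ to $t$ is contained in $T_\psi$ up to a small set, by (1). This gives the atomic case. For negation, the induction hypothesis shows that $A\Vdash\neg\psi$ iff $A\cap T_\psi$ is small. Conjunction is immediate. For $\forall s.\psi(s)$, use a selector that chooses a counterexample in every row where one exists.

Since $T_\varphi=\mathbb N$, the sentence $\varphi^*$ is true. ∎

A *scale* is a sequence $\sigma_0,\sigma_1,\dots$ of pairwise disjoint patterns such that:

- their union is a pattern, and
- some formula, possibly with parameters, holds of a subpattern of the union exactly when that subpattern meets only finitely many $\sigma_k$.

The next proof borrows two ideas from [BPT16]: enumerating $\mathbb N^d$, and comparing sequences through the sets on which they are bounded.

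**Lemma 4.3.** *There is no scale.*

*Proof.* Suppose there is one, and give *weight* $k$ to the pieces of $\sigma_k$. Let $s\sim_A t$ say that, on every infinite $A'\subseteq A$, the weights chosen by $s$ are bounded iff those chosen by $t$ are. We show that this is a comparison.

Given $c$, enumerate $\mathbb N^d$ as $v_0,v_1,\dots$. Build a table from left to right in which the $j$-th piece of row $i$ has weight $v_i(c(j))$. Conditions (C1) and (C2) are immediate.

Suppose $s\sim_{\mathbb N}t$. For every $k$, each selector has bounded weight on the rows where the other has weight at most $k$. So there is a non-decreasing $f$ with $f(k)\ge k$ such that, in every row, each of the two chosen weights is at most $f$ of the other. Take a row $i$ with $v_i(\ell+1)>f(v_i(\ell))$ for all $\ell<d$. In this row $\hat s(i)=\hat t(i)$, which proves (C3). ∎

A *ladder* consists of patterns $\sigma_k,\tau_k$ ($k\in\mathbb N$) over a fixed alphabet and a formula $\Psi$, possibly with parameters, with the following property. Whenever subpatterns $\sigma\subseteq\sigma_j$ and $\tau\subseteq\tau_k$ occupy disjoint sets of positions, $\Psi(\sigma,\tau)$ is true if $j=k$ and false if $j<k$.

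**Lemma 4.4.** *There is no ladder.*

*Proof.* Suppose there is one. Given $c$, build a table over a larger alphabet. In every row, the $j$-th piece encodes a piece of $\sigma_{c(j)}$ and a later piece of $\tau_{c(j)}$, both in their original positions. A selector $s$ and an infinite set $A$ of rows then determine two patterns $\sigma(s,A)$ and $\tau(s,A)$. Let $s\sim_A t$ say that every infinite subset of $A$ has an infinite subset $A'$ with
$$\Psi(\sigma(s,A'),\tau(t,A'))\ \wedge\ \Psi(\sigma(t,A'),\tau(s,A')).$$
If $\hat s$ and $\hat t$ are constant on $A'$, this conjunction holds iff the two constants are equal. By the pigeonhole principle, $s\sim_A t$ holds iff $\hat s(i)=\hat t(i)$ for almost all $i\in A$. So we have a comparison, contrary to Lemma 4.2. ∎

**Remark 4.5.** Asymptotic monadic second-order logic [BCC14] is interpreted over words whose positions have weights in $\mathbb N$. It contains S1S with the predicate "the weights on $X$ are bounded". Apply the constructions of Lemmas 4.2 and 4.3 to this predicate, using one-letter pieces. If $\varphi$ is unsatisfiable, then $\varphi^*$ fails in every weighted word. If $\varphi$ has a finite model, then $\varphi^*$ holds in every word in which each weight occurs infinitely often. Hence satisfiability of this logic is undecidable. A fragment was shown decidable in [BCP16], and to our knowledge the full problem was open.

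## 5 The Tails of Definable Languages

### 5.1 Realizable patterns

In this subsection, $K\subseteq\Gamma^\omega$ is a definable Borel language with $\Gamma K\subseteq K$. Let $M(\alpha)$ be the set of pieces matched by $\alpha$. We use the following terms.

- A set of pieces is *realized* if it is contained in $M(\alpha)$ for some $\alpha\in K$.
- A pattern is *avoided* if none of its subpatterns is realized.
- A set of pieces is *admissible* if it contains no avoided pattern.

For patterns, all three properties are definable. Bounded sets and realized sets are admissible. By the pigeonhole principle, so are finite unions of admissible sets.

A set $Z$ of words is *covered* if there are countably many admissible sets such that, for each $\alpha\in Z$, one of them contains $M(\alpha)$. The following lemma is a form of Todorcevic's dichotomy for analytic gaps [Tod96]. A proof is in Appendix B. We put $\max\emptyset=-1$.

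**Lemma 5.1.** *If $K$ is not covered, there are pieces $a(B)$, indexed by the finite non-empty sets $B\subseteq\mathbb N$, such that $a(B)$ starts at or after $\max B$ and:*

1. *for every finite $B$, the set $\{a(B\cup\{j\}):j>\max B\}$ is an avoided pattern;*
2. *for every infinite $I\subseteq\mathbb N$, the pieces $a(B)$, where $B$ ranges over the finite non-empty initial segments of $I$, form a realized set.*

We turn this tree into a scale. Ramsey theorems are also used to put analytic gaps in canonical form in [AT15].

**Lemma 5.2.** *There is an admissible set $S$ such that $M(\alpha)\setminus S$ is bounded for every $\alpha\in K$.*

*Proof.* We first show that $K$ is covered. Otherwise take the pieces of Lemma 5.1. Let $\mathcal X$ consist of the block sequences $(B_n)$ for which
$$\{a(B_{2n}\cup\{\min B_{2n+1}\}):n\in\mathbb N\}$$
is realized. This set is analytic. Let $(b_i)$ be given by Theorem 2.2.

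In each of the two cases below we define pieces $c_{k,i}$ for $k<i$, and obtain patterns $\sigma_k\subseteq\{c_{k,i}:i>k\}$ by thinning. A *diagonal* is a set of pieces $c_{k_n,i_n}\in\sigma_{k_n}$ with $k_0<i_0<k_1<i_1<\cdots$. Every set that meets infinitely many $\sigma_k$ contains a diagonal, and every subpattern of a diagonal is a diagonal.

*All block sequences built from $(b_i)$ are in $\mathcal X$.* Put $c_{k,i}=a(b_k\cup\{\min b_i\})$. Each $\sigma_k$ is avoided, by Lemma 5.1(1). Each diagonal is realized, as shown by the block sequence $b_{k_0},b_{i_0},b_{k_1},b_{i_1},\dots$. So a subpattern of $\bigcup_k\sigma_k$ meets finitely many $\sigma_k$ iff it is avoided.

*None of them is in $\mathcal X$.* Put $c_{k,i}=a(b_k\cup\dots\cup b_{i-1}\cup\{\min b_i\})$. Each $\sigma_k$ is realized, by Lemma 5.1(2). No diagonal is realized, as shown by the block sequence with
$$B_{2n}=b_{k_n}\cup\dots\cup b_{i_n-1},\qquad B_{2n+1}=b_{i_n}.$$
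Hence every diagonal is avoided. So a subpattern of $\bigcup_k\sigma_k$ meets finitely many $\sigma_k$ iff it is admissible.

In both cases we have a scale, contrary to Lemma 4.3. Thus $K$ is covered, say by admissible sets $S_0\subseteq S_1\subseteq\cdots$.

Suppose that no $S_k$ is as required. Choose $\alpha_k\in K$ with $M(\alpha_k)\setminus S_k$ unbounded, and thin these sets to patterns $\sigma_k$. Each $\sigma_k$ is realized. A subpattern of $\bigcup_k\sigma_k$ with at most one piece from each $\sigma_k$ has finite intersection with every $S_k$, and so is avoided. Again a subpattern meets finitely many $\sigma_k$ iff it is admissible, and we have a scale. ∎

The next step removes the dependence of $S$ on positions.

**Proposition 5.3.** *There is a regular language $F\subseteq\Gamma^+$ such that:*

1. *every word of $K$ has a suffix all of whose non-empty factors are in $F$;*
2. *every pattern whose contents are in $F$ has a realized subpattern.*

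*Proof.* Let $S$ be given by Lemma 5.2. Every pattern disjoint from $S$ is avoided. Hence
$$T\text{ is admissible}\quad\text{iff}\quad T\setminus S\text{ is bounded}.\tag{2}$$

Since $\Gamma K\subseteq K$, the set obtained by shifting $S$ one position to the right is admissible. By (2), there is $x_0$ such that $(x,u)\in S$ and $x\ge x_0$ imply $(x+1,u)\in S$. Delete from $S$ the pieces that start before $x_0$, which preserves (2). Now
$$S=\{(x,u):u\in F,\ x\ge h(u)\}$$
for some $F\subseteq\Gamma^+$ and $h:F\to\mathbb N$.

Suppose that $h$ is unbounded. Thin the sets $\{(h(u)+k,u):u\in F\}$ to patterns $\sigma_k$. For a subpattern $\sigma$ of their union and a position $t$, put
$$\sigma-t=\{(x-t,u):(x,u)\in\sigma,\ x\ge t\}.$$
By relativization, "$\sigma-t$ is admissible" is a definable relation between $\sigma$ and $t$. By (2), it holds iff almost all pieces of $\sigma$ lie in $\bigcup_{k\ge t}\sigma_k$. Quantifying universally over $t$, we can say that $\sigma$ has finite intersection with every $\sigma_k$. A subpattern meets finitely many $\sigma_k$ iff none of its subpatterns has this property. This gives a scale, contrary to Lemma 4.3.

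So $h$ is bounded. By (2), a pattern is admissible iff almost all of its contents are in $F$. This proves item 2, and $F$ is regular by Lemma 4.1. Item 1 holds because $M(\alpha)\setminus S$ is bounded for $\alpha\in K$. ∎

### 5.2 Covering by finite graphs

From now on, a *graph* is a finite directed multigraph. It is *irreducible* if it is strongly connected and has an edge. We view paths as words over the set of edges. The closed set of all infinite paths of $G$ is denoted by $\mathrm{Path}(G)$. Edge labellings are denoted by $\lambda$ and are extended to paths.

**Theorem 5.4.** *For every definable Borel language $K\subseteq\Gamma^\omega$, there are finitely many irreducible $\Gamma$-labelled graphs $H_1,\dots,H_m$ such that:*

1. *every word of $K$ has a suffix that labels a path of some $H_j$;*
2. *for each $j$, the paths whose label is tail equivalent to a word of $K$ form a comeager subset of $\mathrm{Path}(H_j)$.*

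*Proof.* Replacing $K$ by the definable Borel language $\Gamma^*K$ does not affect the statement, so we may apply Proposition 5.3. The finite words all of whose non-empty factors lie in $F$ form a regular language that is closed under factors. Take a partial deterministic automaton for it in which all states are reachable and accepting.

For a strongly connected component $H$ that has an edge, let $\mathrm{Fac}(H)\subseteq F$ be the set of labels of its non-empty finite paths. Let $H_1,\dots,H_m$ be the components for which this set is maximal under inclusion. By König's lemma, if $\mathrm{Fac}(H)\subseteq\mathrm{Fac}(H')$, then every label of an infinite path of $H$ also labels a path of $H'$. Item 1 therefore follows from Proposition 5.3(1).

For item 2, fix $H=H_j$, and let $D$ be the Borel set of paths in question. Suppose that $D$ is meager. Then it is disjoint from $\bigcap_iO_i$ for some dense open sets $O_0\supseteq O_1\supseteq\cdots$.

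Each $\mathrm{Fac}(H_\ell)$ different from $\mathrm{Fac}(H)$ omits a word of $\mathrm{Fac}(H)$, by maximality. Joining paths for these words in $H$, we obtain $w\in\mathrm{Fac}(H)$ that lies in none of these sets.

For any $i$ and $x\ge1$, there is $u\in\mathrm{Fac}(H)$ with prefix $w$ such that every path whose label matches $(x,u)$ lies in $O_i$. To find it, start with $u=w$ and treat the finitely many paths $p$ of length $x$ in turn. If $p$ has no continuation in $H$ labelled $u$, do nothing. Otherwise this continuation $p'$ is unique, by determinism. Choose $p''$ such that the cylinder of $pp'p''$ is contained in $O_i$, and replace $u$ by $u\lambda(p'')$.

Choose such a piece $(x_i,u_i)$ for every $i$, from left to right. By Proposition 5.3(2), some $\alpha\in K$ matches infinitely many of them. Then $w$ occurs infinitely often in $\alpha$. By item 1 and the choice of $w$, a suffix of $\alpha$ labels a path of $H$. Extending this path backwards, we obtain $\pi\in\mathrm{Path}(H)$ whose label agrees with $\alpha$ at almost all positions. Thus $\pi\in D\cap\bigcap_iO_i$, a contradiction.

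So $D$ is comeager in some cylinder, given by a finite path that ends in a vertex $q$. Since $D$ is closed under tail equivalence, it is comeager in the cylinder of every finite path that ends in $q$. These cylinders have dense union, so $D$ is comeager. ∎

A *morphism* $H\to G$ is a map from edges to edges that sends paths to paths. When $H$ is irreducible, it induces a map on vertices that respects sources and targets.

**Remark 5.5.** If every word of $K$ has a suffix in $\mathrm{Path}(G)$, then the labellings in Theorem 5.4 are morphisms $H_j\to G$. Indeed, comeager many paths of $H_j$ contain every finite path of $H_j$ infinitely often, and by item 2 one of them has a label with a suffix in $\mathrm{Path}(G)$.

## 6 From Decidability to Regularity

We now assume that the tame language $L$ is Borel. If it were not regular, repeated use of Theorem 5.4 would give an infinite sequence of graphs, from which we extract a ladder.

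### 6.1 Towers and detours

A *tower* is a sequence of morphisms $G_0\leftarrow G_1\leftarrow\cdots$ between irreducible graphs. By compactness, every tower has *compatible paths*: paths $\beta_k\in\mathrm{Path}(G_k)$ such that $\beta_{k+1}$ is mapped to $\beta_k$.

We say that a path *is at $q$ at time $x$* if its edge at position $x$ leaves $q$. A *detour* from a path $\beta$ is a piece $(x,p)$, where $p$ is a finite path with the same endpoints as $\beta[x,x+|p|)$. If $\sigma$ is a pattern of detours, then $\beta\langle\sigma\rangle$ is a path. In a tower, detours from $\beta_k$ are mapped to detours from $\beta_j$ for $j<k$.

The next lemma adapts to graphs the usual description of comeager sets by matching on infinitely many intervals (see [Bla10, Section 5]).

**Lemma 6.1.** *Let $G$ be irreducible and $\beta\in\mathrm{Path}(G)$.*

1. *If $\beta$ is at $q$ at time $x$, every finite path from $q$ extends to the content of a detour with start $x$.*
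2. *For every comeager $C\subseteq\mathrm{Path}(G)$, there is a pattern of detours from $\beta$ such that every path matching infinitely many of them lies in $C$.*

*Proof.* (1) Let $d$ be the greatest common divisor of the cycle lengths of $G$. Paths with the same endpoints have congruent lengths modulo $d$. Every sufficiently large multiple of $d$ is the length of a closed path at any given vertex.

Extend the given path to a path $p$ that ends in a vertex $q'$ visited infinitely often by $\beta$. Take a sufficiently late time $y$ at which $\beta$ is at $q'$, and append to $p$ a closed path of length $y-x-|p|$.

(2) Let $C\supseteq\bigcap_iO_i$, with the $O_i$ dense, open and decreasing. Choose the start $x$ of the $i$-th detour to the right of the previous detours, and let $\beta$ be at $q$ at time $x$. Finitely many paths $p'$ of length $x$ end in $q$. By successive extensions, find a path $p$ from $q$ such that the cylinder of $p'p$ is contained in $O_i$ for each of them. Extend $p$ to a detour by (1). ∎

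### 6.2 Finitely many residuals

For an irreducible $\Sigma$-labelled graph $G$ and a vertex $q$, put
$$F_{G,q}=\{u\in\Sigma^*: u\lambda(\pi)\in L\text{ for comeager many paths }\pi\text{ from }q\}.$$

**Lemma 6.2.** *The language $F_{G,q}$ is regular.*

*Proof.* For a pattern $\sigma$ over the edges of $G$, let $C_\sigma$ be the set of paths from $q$ that match infinitely many of its pieces. We claim that $u\in F_{G,q}$ iff, for some $\sigma$, the set $C_\sigma$ is dense among the paths from $q$ and $u\lambda(C_\sigma)\subseteq L$.

The condition is sufficient because $C_\sigma$ is a countable intersection of open sets. For necessity, apply Lemma 6.1(2) to any path $\beta$ from $q$, with $C$ the set of paths $\pi$ that start elsewhere or satisfy $u\lambda(\pi)\in L$. The resulting $C_\sigma$ is dense. Indeed, by Lemma 6.1(1), any finite path from $q$ can rejoin $\beta$ and then take all later detours.

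If $u$ is written on an interval $[x,y)$, the condition is expressible in $\mathrm{S1S}[L]$ by writing the pattern and the paths on $[y,\infty)$. So the relation $\alpha[x,y)\in F_{G,q}$ is definable, and Lemma 4.1 applies. ∎

Call $\pi\in\mathrm{Path}(G)$ *typical* if, for all $u\in\Sigma^*$ and $z\in\mathbb N$,
$$u\lambda(\pi^z)\in L\quad\text{iff}\quad u\lambda(\pi[z,y))\in F_{G,q_y}\text{ for some }y\ge z,\tag{3}$$
where $\pi$ is at $q_y$ at time $y$. For fixed $u$ and $z$, the Baire property says that (3) fails only on a meager set. Hence the typical paths are comeager.

**Proposition 6.3.** *The language $L$ has finitely many residuals.*

*Proof.* Suppose not. For a $\Sigma$-labelled graph $G$, write $u\approx_G u'$ if
$$uv\lambda(\pi)\in L\iff u'v\lambda(\pi)\in L\qquad\text{for all }v\in\Sigma^*,\ \pi\in\mathrm{Path}(G).$$
Let $G_0$ have one vertex and one loop for each letter of $\Sigma$. Then $\approx_{G_0}$ has infinite index.

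*A tower.* We construct a tower over $G_0$, in which each $G_k$ is labelled through its morphism to $G_0$ and each $\approx_{G_k}$ has infinite index. Let $\equiv_k$ be the intersection of the Myhill–Nerode congruences of all $F_{G_j,q}$ with $j\le k$. By Lemma 6.2, it is a right congruence of finite index. We also ensure:

> (∗) For every vertex $q$ of $G_{k+1}$, there are $u\equiv_ku'$ such that $u\lambda(\pi)\in L$ and $u'\lambda(\pi)\notin L$ for comeager many paths $\pi$ from $q$.

Given $G_0,\dots,G_k$, let $\#$ be a fresh letter. Let $K$ consist of the words $\#^n\pi$ with $\pi\in\mathrm{Path}(G_k)$ such that $u\lambda(\pi)\in L$ and $u'\lambda(\pi)\notin L$ for some $u\equiv_ku'$ of length at most $n$. This language is Borel. It is definable, because the classes of $\equiv_k$ are regular and the first $n$ positions leave room to guess $u$ and $u'$. Theorem 5.4 and Remark 5.5 give morphisms $H_j\to G_k$ for $1\le j\le m$.

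Suppose that $u\equiv_ku'$, and that $v,\pi$ witness $u\not\approx_{G_k}u'$. Then $uv\equiv_ku'v$, so $\#^n\pi\in K$ for large $n$. A suffix of $\pi$ is therefore the image of a path of some $H_j$, and $u\not\approx_{H_j}u'$. This shows that the intersection of $\equiv_k$ with all the $\approx_{H_j}$ refines $\approx_{G_k}$. Hence some $\approx_{H_j}$ has infinite index. Put $G_{k+1}=H_j$.

By Theorem 5.4(2), and since $\equiv_k$ is a right congruence, comeager many paths of $G_{k+1}$ have a suffix $\pi$ with $u\lambda(\pi)\in L$ and $u'\lambda(\pi)\notin L$ for some $u\equiv_ku'$. There are countably many choices of $u$, $u'$ and the prefix before $\pi$. One choice works on a non-meager set, and hence on a comeager subset of some cylinder. Extend the finite path defining this cylinder so that it includes that prefix and ends in a given vertex $q$. Appending to $u$ and $u'$ the label of its part after the prefix proves (∗).

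*A ladder.* Take compatible paths $\beta_k$, and let $\beta\in\Sigma^\omega$ be their common label. For $k\ge1$, apply Lemma 6.1(2) to $\beta_k$ and the set of typical paths of $G_k$. Let $\sigma_k$ be the resulting pattern, with each edge replaced by its label. For every subpattern $\sigma\subseteq\sigma_k$, the word $\beta\langle\sigma\rangle$ labels a typical path of $G_k$, obtained by taking the corresponding detours.

Let $q_k$ be a vertex visited infinitely often by $\beta_k$, and let $u_k\equiv_{k-1}u'_k$ be given by (∗) for $q_k$. Choose a pattern $\tau_k$ each of whose pieces:

- encodes the pair $(u_k,u'_k)$, padded on the left to a common positive length, and
- has a domain $[x,z)$ such that $\beta_k$ is at $q_k$ at time $z$.

Let $\Psi(\sigma,\tau)$, with parameter $\beta$, say the following. If the first piece of $\tau$ encodes $(u,u')$ and has domain $[x,z)$, then
$$u\,(\beta\langle\sigma\rangle)^z\in L\quad\text{and}\quad u'\,(\beta\langle\sigma\rangle)^z\notin L .$$

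Let $\sigma\subseteq\sigma_j$ and $\tau\subseteq\tau_k$ be subpatterns occupying disjoint sets of positions. Let $\pi$ be the typical path of $G_j$ described above, with label $\beta\langle\sigma\rangle$.

If $j=k$, then position $z-1$ belongs to no piece of $\sigma$, so $\pi$ is at $q_k$ at time $z$. By (∗), the right side of (3) holds for $u_k$ with $y=z$, and fails for $u'_k$ for every $y$. Thus $\Psi(\sigma,\tau)$ is true.

If $j<k$, then $u_k\equiv_ju'_k$, so (3) gives the same answer for both words. Thus $\Psi(\sigma,\tau)$ is false.

After shifting the indices by one, we have a ladder, contrary to Lemma 4.4. ∎

### 6.3 Prefix-independent languages

A set $K\subseteq\mathrm{Path}(G)$ is *prefix independent* if $\pi\in K\iff\pi^1\in K$ for every path $\pi$.

**Proposition 6.4.** *For every graph $G$, every definable, Borel and prefix-independent set $K\subseteq\mathrm{Path}(G)$ is regular.*

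*Proof.* For a morphism $H\to G$, let $K_H\subseteq\mathrm{Path}(H)$ be the preimage of $K$. Both $K_H$ and its complement in $\mathrm{Path}(H)$ are definable, Borel and prefix independent.

Suppose that $K$ is not regular. Theorem 5.4 and Remark 5.5 give morphisms $H_j\to G$. By prefix independence, each $K_{H_j}$ is comeager, and $K$ consists exactly of the paths that have a suffix in the image of some $K_{H_j}$. So some $K_{H_j}$ is not regular. Call this graph $G_0$.

Apply the same argument to the complement of $K_{G_0}$, and continue alternately. We obtain a tower $G_0\leftarrow G_1\leftarrow\cdots$ in which $K_{G_k}$ is comeager for even $k$ and meager for odd $k$.

Take compatible paths $\beta_k$, with common image $\beta$ in $G$. Apply Lemma 6.1(2) to $\beta_k$ and to whichever of $K_{G_k}$ and its complement is comeager. Let $\rho_k$ be the image in $G$ of the resulting pattern.

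Let $j<k$, and let $\rho\subseteq\rho_j$ and $\rho'\subseteq\rho_k$ be subpatterns occupying disjoint sets of positions. Both are images of patterns of detours from $\beta_j$. Hence $\beta\langle\rho\cup\rho'\rangle$ is the image of a path of $G_j$ that matches infinitely many of the detours chosen for $G_j$. Consequently,
$$\beta\langle\rho\cup\rho'\rangle\in K\quad\text{iff}\quad j\text{ is even}.$$
The patterns $\sigma_k=\rho_{2k+1}$ and $\tau_k=\rho_{2k}$, with the formula $\beta\langle\sigma\cup\tau\rangle\in K$, thus form a ladder. This contradicts Lemma 4.4. ∎

**Proof of Theorem 3.1.** Regular languages are tame by Büchi's theorem.

Conversely, let $L$ be tame and Borel. By Proposition 6.3, its residuals are the vertices of a finite graph $G$, with an edge labelled $a$ from $N$ to $a^{-1}N$ for each residual $N$ and letter $a$. Let $K$ consist of the paths whose label belongs to the residual in which they start. This set is Borel and prefix independent. It is definable because each residual is. By Proposition 6.4, $K$ is regular. Finally, $L$ is the set of labels of the paths in $K$ that start in the vertex $L$, so $L$ is regular. ∎

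## 7 Conclusions

A Borel relation on traces can be added to HyperLTL with decidable model checking only if a finite automaton can already check it synchronously. Within this class, a decidable logic with truly asynchronous specifications must therefore give up something else. It must restrict the quantifier prefix, the systems, or the way its formulas combine with those of HyperLTL.

Two questions remain. The first is whether hypothesis (P) can be removed from Theorem 3.4, at least for A-HyperLTL. The second concerns the degree of undecidability. Our reductions do not determine it, and we do not know whether model checking $\mathrm{HyperLTL}[R]$ is as hard as second-order arithmetic for every non-regular Borel $R$.

# Appendix

## A Proof of Theorem 3.4

**The hypothesis.** If there is a proper class of Woodin cardinals, projective sets are determined and universally Baire [MS89, FMW92]. A universally Baire set of block sequences has the Baire property in the Ellentuck topology, and Milliken's theorem holds for all sets with that property [Tod10]. This gives (P).

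**The proof.** Assume (P), and let $L$ be tame and projective. Every definable set is then projective, and so is its closure under tail equivalence. Sections 5 and 6 use the Borel assumption only for the Baire property, for Theorem 2.2 and for Lemma 5.1. Projective determinacy gives the Baire property for projective sets [Kec95], and the projective form of Theorem 2.2 is part of (P). It remains to prove Lemma 5.1 for projective $K$.

Consider the following game. Player I offers pieces one at a time, each entirely to the right of the previous one. Player II accepts or rejects each offer. Player I wins in two cases:

- infinitely many pieces are accepted, and they form a realized set;
- finitely many pieces are accepted, and the pattern of all offers is avoided.

This game is projective, hence determined.

Suppose that II has a winning strategy. For a finite play $h$ that follows it and in which I is to move, let $Z_h$ consist of the words $\alpha\in K$ with this property: in no continuation of $h$ following the strategy is the next accepted piece matched by $\alpha$.

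Every $\alpha\in K$ lies in some $Z_h$. Otherwise I could make II accept infinitely many pieces, all matched by $\alpha$, and win. Each set $\bigcup_{\alpha\in Z_h}M(\alpha)$ is admissible. Otherwise I could continue $h$ by offering a tail of an avoided pattern in this set, and II would reject every offer and lose. So $K$ is covered.

If $K$ is not covered, I therefore has a winning strategy. Define finite plays $h(B)$ following it, with $h(\emptyset)$ empty. For $j>\max B$, continue $h(B)$ by rejecting $j$ offers and accepting the next. Call the accepted piece $a(B\cup\{j\})$ and the resulting play $h(B\cup\{j\})$. This piece starts at or after $j$.

The play that rejects every offer after $h(B)$ proves item 1 of Lemma 5.1. The union of the plays $h(B)$ over the initial segments of an infinite set proves item 2. ∎

## B Proof of Lemma 5.1

The language $K$ is Borel and, being not covered, non-empty. So $K=f(\mathbb N^\omega)$ for a continuous map $f$. For $t\in\mathbb N^*$, let $[t]$ be the set of sequences with prefix $t$. Let $N$ be the complement of the union of all $[t]$ for which $f([t])$ is covered. Countable unions of covered sets are covered, so $f(\mathbb N^\omega\setminus N)$ is covered. In particular, $N\ne\emptyset$.

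Suppose that $[t]$ meets $N$. Then $f([t])$ is not covered, and so neither is $f([t]\cap N)$. Hence
$$\bigcup_{\xi\in[t]\cap N}M(f(\xi))$$
is not admissible. Choose an avoided pattern in it, and list its pieces from left to right as $a_{t,0},a_{t,1},\dots$. The piece $a_{t,j}$ starts at or after $j$. By continuity, $t$ has a proper extension $t_j$ such that $[t_j]$ meets $N$ and every word of $f([t_j])$ matches $a_{t,j}$.

Let $t(\emptyset)$ be the empty sequence. If $t(B)=t$ and $j>\max B$, put
$$t(B\cup\{j\})=t_j,\qquad a(B\cup\{j\})=a_{t,j}.$$
Item 1 holds because subpatterns of avoided patterns are avoided. For item 2, let $B$ range over the finite initial segments of $I$. The sequences $t(B)$ converge to some $\xi\in\mathbb N^\omega$, and the word $f(\xi)\in K$ matches all the corresponding pieces $a(B)$. ∎
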